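# Ballistic transport in the fractional nonlinear electrical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time evolution of small localized excitations in a fractional electrical lattice with Kerr capacitors, for every fractional exponent $0<\alpha<1/2$ and either sign of the nonlinearity. No linearization or rotating-wave approximation is made. We prove that the voltage decays as $t^{-1/2}$ and obtain its asymptotic form, which contains an amplitude-dependent logarithmic phase. The rescaled position $n/t$ has a limit distribution. For $1/4<\alpha<1/2$ the mean square displacement (MSD) of the nonlinear lattice is asymptotic to a constant times $t^2$. For $\alpha\le1/4$ the MSD of a single-site excitation is infinite except at isolated times, although the packet still spreads ballistically. The decay estimate fails for $1/2<\alpha\le1$.

*Introduction.* Derivatives of non-integer order are almost as old as calculus, and today they are a standard way of modeling nonlocal media. On a lattice, the power $\alpha$ of the discrete Laplacian couples sites at distance $m$ with a strength of order $|m|^{-1-2\alpha}$ [1].

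Nonlinearity can oppose the spreading caused by this coupling and hold energy in a discrete soliton. Molina [2] combined the two effects in a bi-inductive electrical lattice. He computed its solitons numerically, and for the *linear* lattice he obtained the law $\langle n^2\rangle\sim t^2$. Whether this law survives the nonlinearity is a question about infinite times, and it is delicate even at small amplitude.

For nearest-neighbor chains, linear waves decay as $t^{-1/3}$, and the nonlinear decay theorems of Stefanov and Kevrekidis [3] and of Mielke and Patz [4] need nonlinearities of degree higher than four. Long-range coupling can create energy thresholds for breathers, as Flach observed [5]. The closest rigorous work is that of Choi [6] on long-range Schrödinger lattices. It establishes such thresholds, a jump in the dispersive decay rate at the coupling $|m|^{-2}$, and small-data scattering results. However, a cubic term produces a frequency shift of order $1/t$ even when the decay is $t^{-1/2}$, and this is not integrable in time. The resulting "modified scattering" is known for the integrable Ablowitz–Ladik lattice [7] and for continuum equations [8], including those with fractional [9,10] or general smooth [11] dispersion. We know of no corresponding result for a long-range lattice.

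Here we prove modified scattering for the full circuit equations when $0<\alpha<1/2$, and deduce the transport laws. We borrow the two-norm bootstrap of Hayashi and Naumkin [8], the removal of the local phase before estimating the cubic term [8,11], and Shatah's normal form [12]. The lattice has no scaling symmetry, its group velocity is unbounded, and the usual weighted norm can be infinite. The new ingredient is a norm that overcomes these obstacles by passing without loss between the Fourier profile and the envelope of the wave.

*The model.* The dimensionless voltages obey [2]

$$
\frac{d^2}{dt^2}\left(V_n+\gamma V_n^3\right)+(-\Delta)^\alpha V_n+\omega^2V_n=0,\qquad n\in\mathbb Z, \tag{1}
$$

with $\omega>0$ and $\gamma$ real. The linear susceptibility has been absorbed by rescaling $t$ and $\gamma$. With $\hat u(k)=\sum_nu_ne^{-ikn}$, the operator $(-\Delta)^\alpha$ multiplies $\hat u$ by $|2\sin(k/2)|^{2\alpha}$. The dispersion relation is therefore

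$$
\Omega(k)=\left(\omega^2+|2\sin(k/2)|^{2\alpha}\right)^{1/2}.
$$

We also write $\Omega$ for the corresponding operator.

We take $k\in(0,2\pi)$, and for a wavenumber $|k|$ means the distance to $2\pi\mathbb Z$. Norms $\|\cdot\|_p$ refer to $\ell^p(\mathbb Z)$ or $L^p(dk/2\pi)$, and $\nabla u_n=u_{n+1}-u_n$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\alpha,\omega,\gamma$. Unless stated otherwise, $0<\alpha<1/2$ and $q=1-2\alpha$.

Write $\Omega=g(d)$, with $d=2\sin(k/2)$ and $g(d)=(\omega^2+d^{2\alpha})^{1/2}$. Then

$$
\Omega''=g''(d)\cos^2(k/2)-\tfrac14\,d\,g'(d). \tag{2}
$$

Since $g'\asymp d^{-q}$ and $-g''\asymp d^{-q-1}$, we have

$$
-\Omega''\asymp|k|^{-q-1},\qquad 1+|\Omega'|\asymp|k|^{-q},\qquad|\Omega^{(j)}|\lesssim_j|k|^{2\alpha-j}\quad(j\ge1). \tag{3}
$$

Thus exactly one wavenumber $\theta_n\in(0,2\pi)$ satisfies $t\,\Omega'(\theta_n)=n$. We define

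$$
E_n=\frac{e^{i[n\theta_n-t\Omega(\theta_n)+\pi/4]}}{\sqrt{2\pi t|\Omega''(\theta_n)|}},\qquad \sigma(k)=\frac{3\gamma\,\Omega(k)}{16\pi|\Omega''(k)|}.
$$

For small voltages the charge $Q=V+\gamma V^3$ can be inverted as $V=Q+N(Q)$, where $N(Q)=-\gamma Q^3+O(Q^5)$ is analytic. In terms of $z=Q+i\Omega^{-1}\dot Q$, Eq. (1) becomes

$$
i\dot z=\Omega z+\Omega N(\operatorname{Re}z). \tag{4}
$$

The conserved energy is

$$
H=\tfrac12\|\Omega^{-1}\dot Q\|_2^2+\sum_n\left(\tfrac12V_n^2+\tfrac34\gamma V_n^4\right)=\tfrac12\|z\|_2^2+O(\|z\|_4^4). \tag{5}
$$

We measure the initial excitation by

$$
\varepsilon=\|(1+|n|)V(0)\|_2+\|(1+|n|)\dot V(0)\|_2 .
$$

For small $\varepsilon$, Eq. (5) shows that the $\ell^2$ solution of (4) exists for all time, with $\|z\|_2\lesssim\varepsilon$.

**Theorem.** *Let $0<\alpha<1/2$. There are $\varepsilon_0,\delta>0$ such that the following hold whenever $0<\varepsilon\le\varepsilon_0$.*

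*(i) For all $n$ and $t\ge0$, $\ |V_n(t)|\lesssim\varepsilon(1+t+|n|)^{-1/2}$.*

*(ii) There is a continuous periodic function $W\not\equiv0$, with $|W(k)|=|\hat z(k,0)|+O(\varepsilon^3)$, such that uniformly in $n$, for $t\ge1$,*

$$
V_n(t)=\operatorname{Re}\left[E_nW(\theta_n)\,e^{i\sigma(\theta_n)|W(\theta_n)|^2\ln t}\right]+O(\varepsilon t^{-1/2-\delta}).
$$

*(iii) Give site $n$ the probability $V_n^2/\sum_mV_m^2$. Then $n/t$ converges in distribution to $\Omega'(k)$, where $k$ has density proportional to $|W(k)|^2$.*

*(iv) Let $\langle n^2\rangle=\sum n^2V_n^2/\sum V_n^2$. If $\alpha>1/4$, then*

$$
\lim_{t\to\infty}\frac{\langle n^2\rangle}{t^2}=\frac{\int_0^{2\pi}\Omega'(k)^2|W(k)|^2\,dk}{\int_0^{2\pi}|W(k)|^2\,dk}\in(0,\infty). \tag{6}
$$

*If $\alpha\le1/4$ and $\sum_nV_n(0)\ne0$, then $\langle n^2\rangle=\infty$ except at isolated times.*

The proof begins with estimates at a fixed time, which we then apply to the nonlinear evolution.

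*Linear waves.* Fix $s$ with $1/2<s<\min\{1,1/(4\alpha)\}$, and put

$$
\kappa=\tfrac12\left(s-\tfrac12\right),\qquad \eta=\min\{\alpha\kappa^2,\ q\kappa/16\}.
$$

If $\alpha>1/4$, decrease $\eta$ if necessary so that $\eta\le s(1-2q)$. For $t\ge1$ write $Uu=U_tu=e^{it\Omega}\hat u$. We call $f=Uz$ the profile of $z$, and introduce the norms

$$
\|f\|_X=\big\||k|^qf'\big\|_2+\big\||k|^{-2\alpha}f\big\|_2,
$$

$$
\|f\|_Y=\|f\|_\infty+\sup_{R\ge1}R^s\inf_{f=f_0+f_1}\left(\|f_0\|_2+R^{-1}\|f_1\|_X\right). \tag{7}
$$

The space $Y$ is the intersection of $L^\infty$ with a real interpolation space, so it is complete. Smooth functions with compact support in $(0,2\pi)$ are dense in $X$. We abbreviate $B=\|f\|_Y$ and record three properties.

(a) *Dropping the second term of $\|f_1\|_X$ in (7) gives an equivalent norm.* Let $\chi$ be a smooth cutoff that vanishes for $|k|<\rho=R^{-1/(2\alpha)}$ and equals one for $|k|>2\rho$. Replace $f_1$ by $\chi f_1$ and $f_0$ by $\chi f_0+(1-\chi)f$. We have $\|(1-\chi)f\|_2\lesssim\rho^{1/2}\|f\|_\infty\le R^{-s}\|f\|_\infty$. The dropped term and the term containing $\chi'$ are both controlled by

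$$
\big\||k|^{-2\alpha}(f-f_0)\big\|_{L^2(|k|>\rho)}\le R\|f_0\|_2+R^{1-s}\|f\|_\infty\big\||k|^{-2\alpha s}\big\|_2 .
$$

The last norm is finite because $4\alpha s<1$.

(b) Since $|k|^q\Omega'$ is bounded, multiplication by $\Omega^{\pm1}$ is bounded on $Y$, and multiplication by $e^{i\tau\Omega}$ has norm $O(1+|\tau|)$. Define

$$
\|w\|_*=\|w\|_Y+t^{1/2}\|w\|_\infty+t^{-1/2}\|w'\|_2,
$$

where the last term is included only if $\alpha>1/4$, that is, if $\Omega'\in L^2$. The same multiplier bounds hold for this norm. Property (a) and the inequality $\|u\|_1\lesssim t^{-1/2}\|(t+|n|)u\|_2$ give

$$
\|Uu\|_*\lesssim\|(t+|n|)u\|_2. \tag{8}
$$

(c) Let $\chi_\mu$, $\mu=1,\frac12,\frac14,\dots$, be a smooth partition of unity with $\chi_\mu$ supported where $|k|\asymp\mu$. Expand $\chi_\mu f=\sum_mc_{\mu m}e^{-ikm}$. Clearly $|c_{\mu m}|\lesssim B\mu$. For $m_0\ge1/\mu$, take $R=m_0\mu^q$ in (7). Since $\|(\chi_\mu f_1)'\|_2\lesssim\mu^{-q}\|f_1\|_X$, the coefficients with $|m|\ge m_0$ have $\ell^2$ norm $O(B(m_0\mu^q)^{-s})$. The Cauchy–Schwarz inequality on dyadic ranges of $m$ then yields

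$$
\sum_m(1+\mu|m|)^\kappa|c_{\mu m}|\lesssim B\mu^{\alpha-1/2}. \tag{9}
$$

In particular,

$$
|f(k)-f(k')|\lesssim B|k|^{-1}|k-k'|^\kappa\qquad\text{if }|k|\asymp|k'|. \tag{10}
$$

We now show that every $z=U^{-1}f$ with $f\in Y$ satisfies, uniformly in $n$,

$$
z_n=E_nf(\theta_n)+O(Bt^{-1/2-\kappa/4}). \tag{11}
$$

Let $\tilde\chi_\mu$ be a slightly wider cutoff, equal to one on the support of $\chi_\mu$. The error in (11) is $\sum_{\mu,m}c_{\mu m}J_{\mu m}$, where

$$
J_{\mu m}=\int e^{i(kn-t\Omega)}e^{-ikm}\tilde\chi_\mu\,\frac{dk}{2\pi}-E_ne^{-i\theta_nm}\tilde\chi_\mu(\theta_n).
$$

Both terms are $O(t^{-1/2}\mu^{1-\alpha})$, by (3) and van der Corput's second-derivative estimate [13].

For a second bound, rescale $k$ by $\mu$. The phase $kn-t\Omega$ becomes $\Lambda=t\mu^{2\alpha}$ times a function whose second derivative is $\asymp1$ and whose higher derivatives are bounded. For such a phase and $\Lambda\ge1$, the leading stationary-phase term has an error $O(\Lambda^{-1})$ times the $C^2$ norm of the amplitude [14]. Combining the two bounds,

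$$
\begin{aligned}
|J_{\mu m}|&\lesssim t^{-1/2}\mu^{1-\alpha}\min\{1,(1+\mu|m|)^2\Lambda^{-1/2}\}\\
&\le t^{-1/2}\mu^{1-\alpha}(1+\mu|m|)^\kappa\Lambda^{-\kappa/4}.
\end{aligned}
$$

Summing with (9) leaves the convergent series $\sum_\mu\mu^{(1-\alpha\kappa)/2}$, which proves (11).

*The envelope.* Divide the lattice into blocks $I_L=\{n:L/2\le t+|n|\le2L\}$, with $L=t,2t,4t,\dots$. Choose cutoffs $\psi_L\ge0$ supported in $I_L$, with $|\nabla\psi_L|\lesssim1/L$ and $\sum_L\psi_L^3=1$. To each block we attach the number $\lambda\le1$ defined by

$$
L\lambda^q=t .
$$

Regard $n$ as a real variable. Wherever $t+|n|\asymp L$, Eq. (3) gives

$$
|\theta_n|\asymp\lambda,\qquad-\partial_n\theta_n\asymp\lambda/L,\qquad|\partial_n^2\theta_n|\lesssim\lambda/L^2 . \tag{12}
$$

Define the local phase by $\Theta_0=0$ and $\Theta_{n+1}-\Theta_n=\theta_n$. We call $e^{-i\Theta}z$ the envelope of $z$. For $1/L\le\nu\le1$, set

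$$
R_\nu=\frac{L\nu}{\max(\lambda,\nu)^{2\alpha}}=\begin{cases}t\nu/\lambda,&\nu\le\lambda,\\ L\nu^q,&\nu\ge\lambda.\end{cases}
$$

Note that $R_\nu\ge L\nu\ge1$, and that $R_\nu$ increases geometrically as $\nu$ is doubled. For a sequence $b$ supported in $I_L$, let $\|b\|_{(L)}$ be the smallest $\beta$ such that

$$
\|b\|_2\le\beta R_{1/L}^{-s},\qquad\|b_{\cdot+j}-b\|_2\le\beta R_{1/j}^{-s}\quad(1\le j\le L).
$$

The first key estimate says that the profile controls the envelope:

$$
\|\psi_Le^{-i\Theta}z\|_{(L)}\lesssim B. \tag{13}
$$

Its proof uses two preliminary facts. The first concerns the function

$$
p(k,n)=\frac{e^{ik}-e^{i\theta_n}}{n-t\Omega'(k)}=\frac{e^{ik}-e^{i\theta_n}}{t[\Omega'(\theta_n)-\Omega'(k)]}.
$$

Where $t+|n|\asymp L$, it satisfies

$$
|p|\asymp\frac{|k|^q\max(|k|,\lambda)^{2\alpha}}{L},\qquad|k|^iL^j|\partial_k^i\partial_n^jp|\lesssim|p|\quad(i,j\le2). \tag{14}
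$$

Indeed, if $k$ is within $|\theta_n|/2$ of $\theta_n$, cancel the common factor $k-\theta_n$. What remains is a smooth nonvanishing function divided by $t$ times an average of $\Omega''$ over wavenumbers of size $\lambda$. For all other $k$, the numerator has size $\max(|k|,\lambda)$, and integration of $\Omega''$ shows that the denominator has size $t\min(|k|,\lambda)^{-q}$. In either case, (3) and (12) show that the scaled derivatives in (14) do not increase these sizes.

The second fact is that, if $|P(k,n)|+L|\partial_nP(k,n)|\le w(k)$ for $n$ in an interval $I$ of length $O(L)$, then

$$
\Big\|\int e^{ikn}P(k,n)u(k)\,dk\Big\|_{\ell^2(I)}\lesssim\|wu\|_2 . \tag{15}
$$

To see this, write $P(k,n)$ as its value at the left endpoint plus the increments $P(k,m+1)-P(k,m)$ with $m<n$. Then apply Parseval's identity to each term. There are $O(L)$ increments, each bounded by $w/L$.

To prove (13), fix $\nu$ and use (7) with $R=R_\nu$. The part $f_0$ contributes $O(BR_\nu^{-s})$ in $\ell^2$. It suffices to split the contribution of $f_1$ as $b^++b^-$, both supported in $I_L$, with

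$$
\|b^+\|_2+\nu^{-1}\|\nabla b^-\|_2\lesssim R_\nu^{-1}\|f_1\|_X. \tag{16}
$$

The difference bound in (13) then follows by taking $\nu=1/j$. The $\ell^2$ bound follows by taking $\nu=1/L$ and using $\|b^-\|_2\lesssim L\|\nabla b^-\|_2$.

By density we may assume that $f_1$ has compact support in $(0,2\pi)$. Put $\mu=\max(\lambda,\nu)$, and let $C$ be a large constant. Split $f_1$ smoothly into $f^+$, supported in $|k|\ge C\mu$, and $f^-$, supported in $|k|\lesssim C\mu$. If $C\mu>1$, take $f^+=0$. Let $z^\pm=U^{-1}f^\pm$ and $b^\pm=\psi_Le^{-i\Theta}z^\pm$.

For $k$ in the support of $f^+$ and $n\in I_L$, we have $|n|\ge L/4$ and $t|\Omega'(k)|\le L/8$. Integration by parts gives

$$
z_n^+=i\int e^{i(kn-t\Omega)}\,\partial_k\Big(\frac{f^+}{n-t\Omega'}\Big)\frac{dk}{2\pi}.
$$

Since $t|\Omega''|\lesssim L/|k|$ there, (15) yields $\|b^+\|_2\lesssim(L\mu^q)^{-1}\|f_1\|_X\le R_\nu^{-1}\|f_1\|_X$.

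For the other part,

$$
z^-_{n+1}-e^{i\theta_n}z^-_n=i\int e^{i(kn-t\Omega)}\,\partial_k(pf^-)\,\frac{dk}{2\pi}.
$$

The left side has the same modulus as $\nabla(e^{-i\Theta}z^-)_n$. By (14) and (15), its $\ell^2$ norm over $t+|n|\asymp L$ is $O(L^{-1}\mu^{2\alpha}\|f_1\|_X)$. The term containing $\nabla\psi_L$ obeys the same bound, because $\|f^-\|_2\lesssim\mu^{2\alpha}\|f_1\|_X$. As $L^{-1}\mu^{2\alpha}=\nu/R_\nu$, this proves (16), and hence (13).

Now let $b$ be any sequence supported in $I_L$ with $\|b\|_{(L)}\le\beta$. For dyadic $\nu\in[1/L,1]$, define $b^\nu$ by restricting $\hat b(\xi)$ to $\pi\nu/2<|\xi|\le\pi\nu$, with the lowest piece including all smaller $|\xi|$. On each shell $|e^{i\xi/\nu}-1|\ge1$. Therefore $b=\sum_\nu b^\nu$, with

$$
\|b^\nu\|_2+\nu^{-1}\|\nabla b^\nu\|_2+\nu^{-1/2}\|\widehat{b^\nu}\|_1\lesssim\beta R_\nu^{-s}. \tag{17}
$$

Since $\nu\le R_\nu/L$ and $R_{1/L}\ge(L/t)^{2\alpha}$, summation gives $\|b\|_\infty\lesssim\beta L^{-1/2}(t/L)^{4\alpha\kappa}$.

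Apply this bound, together with (13), when $L/t\ge t^{\kappa/4}$. In the remaining blocks use (11) and $|E_n|\asymp(\lambda/L)^{1/2}$. The result is the decay estimate

$$
|z_n|\lesssim M\,(t+|n|)^{-1/2},\qquad M=\|f\|_\infty+t^{-\eta}B. \tag{18}
$$

The second key estimate goes back from the envelope to the profile. If $\|b\|_{(L)}\le\beta$ and $F=U(e^{i\Theta}b)$, then for every $R\ge1$ we can write $F=F_0+F_1$ with

$$
\|F_0\|_2+R^{-1}\big\||k|^qF_1'\big\|_2\lesssim\beta R^{-s}, \tag{19}
$$

where $F_0=0$ if $R=L$. In addition,

$$
|F(k)|\lesssim\beta\,(L/t)^{1/2}\min\Big\{1,\frac{|k|+t^{-2\kappa}}{\lambda}\Big\}. \tag{20}
$$

To prove (19), take a cutoff $\tilde\psi$ equal to one on $I_L$, supported where $t+|n|\asymp L$, with $|\nabla\tilde\psi|\lesssim1/L$. Put $u=\tilde\psi b^\nu$ and $F^\nu=U(e^{i\Theta}u)$, so that $F=\sum_\nu F^\nu$. By (17), $D:=\|u\|_2+\nu^{-1}\|\nabla u\|_2\lesssim\beta R_\nu^{-s}$. Also

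$$
(F^\nu)'=-ie^{it\Omega}\sum_n(n-t\Omega')\,e^{i(\Theta_n-kn)}u_n .
$$

We claim that $\||k|^q(F^\nu)'\|_2\lesssim R_\nu D$.

If $\nu\ge\lambda$, the sequence $y_n=ne^{i\Theta_n}u_n$ satisfies $\|y\|_2+\nu^{-1}\|\nabla y\|_2\lesssim LD$. Hölder's inequality then gives $\||k|^q\hat y\|_2\lesssim L\nu^qD=R_\nu D$. The term containing $t\Omega'$ contributes $O(tD)$, and $t\le R_\nu$.

If $\nu<\lambda$, we use the identity

$$
(n-t\Omega')\,e^{i(\Theta_n-kn)}=-\frac{e^{ik}}{p(k,n)}\,\nabla e^{i(\Theta_n-kn)}
$$

and sum by parts. By (14), both $|k|^q/p$ and $L\nabla(|k|^q/p)$ satisfy the hypothesis of (15) with a constant $w\asymp L\lambda^{-2\alpha}$. The adjoint of (15) gives the bound $L\lambda^{-2\alpha}(\|\nabla u\|_2+\|u\|_2/L)\lesssim R_\nu D$.

This proves the claim. Let $F_1$ be the sum of the $F^\nu$ with $R_\nu\le R$, and $F_0$ the sum of the others. Since $0<s<1$, summing the two geometric series gives (19). If $R=L$, every piece belongs to $F_1$.

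To prove (20), fix a small $c>0$. Pieces $b^\nu$ with $\nu\ge c\lambda$ have $R_\nu\gtrsim t$. By the Cauchy–Schwarz inequality on $I_L$, their total contribution is at most a constant times $\beta L^{1/2}t^{-s}=\beta(L/t)^{1/2}t^{-2\kappa}$. The other pieces contribute at most

$$
\sum_{\nu<c\lambda}\int|\widehat{b^\nu}(\xi)|\,|T(k-\xi)|\,\frac{d\xi}{2\pi},\qquad T(k)=\sum_{n\in I_L}e^{i(\Theta_n-kn)},
$$

and (17) gives $\sum_{\nu<c\lambda}\|\widehat{b^\nu}\|_1\lesssim\beta(\lambda/t)^{1/2}$.

The Kusmin–Landau inequality [15] states that $|\sum e^{ix_n}|\lesssim1/a$ if the increments of $x_n$ are monotone and lie in $[a,2\pi-a]$. By (12), only $O(1+aL/\lambda)$ sites of $I_L$ have $\theta_n$ within $a$ of $k$ modulo $2\pi$. The rest form a bounded number of intervals to which the inequality applies. Taking $a=(\lambda/L)^{1/2}$ gives $|T|\lesssim(L/\lambda)^{1/2}$, and hence $|F|\lesssim\beta(L/t)^{1/2}$.

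If moreover $|k|\le c\lambda$, then $k-\xi$ stays at distance $\gtrsim\lambda$ from every $\theta_n$ in the block, so $|T(k-\xi)|\lesssim1/\lambda$. The pieces with $\nu<c\lambda$ then contribute at most a constant times $\beta(t\lambda)^{-1/2}\le\beta t^{-2\kappa}/\lambda$. This proves (20).

*Nonlinear electrical waves.* The resonant part of the Kerr term is proportional to $G=U(|z|^2z)$. We shall show that

$$
\|G\|_Y\lesssim M^2B\,t^{-1}, \tag{21}
$$

$$
\Big\|G-\frac{|f|^2f}{2\pi t|\Omega''|}\Big\|_\infty\lesssim M^2B\,t^{-1-\eta}, \tag{22}
$$

$$
\|G'\|_2\lesssim M^2B\,t^{-\eta}\qquad\text{if }\alpha>1/4. \tag{23}
$$

With $b_L=\psi_Le^{-i\Theta}z$, we have $G=\sum_LG_L$, where $G_L=U(e^{i\Theta}|b_L|^2b_L)$. The map $x\mapsto|x|^2x$ has Lipschitz constant $3r^2$ on the disk of radius $r$. Thus (13) and (18) give

$$
\big\||b_L|^2b_L\big\|_{(L)}\lesssim\beta_L:=M^2B/L .
$$

Summing (20) over $L$, with $t/L=\lambda^q$, we obtain

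$$
|G(k)|\lesssim M^2B\,t^{-1}\left(|k|+t^{-2\kappa}\right)^{q/2}. \tag{24}
$$

Summing (19) over $L$ and using (24) and property (a) proves (21).

For (22), apply (11) to both $f$ and $G$, and compare the two resulting expressions for $|z_n|^2z_n$. After division by $E_n$,

$$
G(k)=\frac{|f(k)|^2f(k)}{2\pi t|\Omega''(k)|}+O\left(M^2B\,t^{-1-\kappa/4}|k|^{-1}\right)
$$

at every $k=\theta_n$. Any other $k$ lies within $O(1/t)$ of some $\theta_n$ with $|\theta_n|\asymp|k|$. The formula therefore extends to all $k$, by (10) for $f$ and $G$ and the Lipschitz continuity of $1/\Omega''$. This proves (22) for $|k|\ge t^{-\kappa/8}$. For smaller $|k|$, each term in (22) obeys the bound separately, by (24) and $1/|\Omega''|\lesssim|k|$.

For (23), note that now $q<1/2$, and put $\rho=L^{-2s}$. On $|k|>\rho$, Eq. (19) with $R=L$ bounds the $L^2$ norm of $G_L'$ by a constant times $\rho^{-q}\beta_LL^{1-s}$. On $|k|<\rho$, Eq. (20) and the Cauchy–Schwarz inequality give

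$$
|G_L'|\le t|\Omega'||G_L|+\big\|n|b_L|^3\big\|_1\lesssim\beta_L\left(L|k|^{-q}+L^{3/2}\right).
$$

Together these give $\|G_L'\|_2\lesssim M^2B(L^{-s(1-2q)}+L^{-2\kappa})$. Summation over $L$ proves (23).

We next treat the terms that a rotating-wave approximation would discard. Equation (4) gives

$$
\dot f=\tfrac{3i\gamma}{8}\,\Omega G+U\mathcal P(z)-i\Omega U\big(N(Q)+\gamma Q^3\big),
$$

where $\mathcal P(z)=\frac{i\gamma}{8}\Omega(z^3+3z\bar z^2+\bar z^3)$. Write $\Omega_j=\Omega(k_j)$, with $k=k_1+k_2+k_3$ modulo $2\pi$. When expressed through the profile, the three terms of $U\mathcal P$ carry factors $e^{it\Phi}$, where $\Phi$ is respectively

$$
\Omega-\Omega_1-\Omega_2-\Omega_3,\qquad\Omega-\Omega_1+\Omega_2+\Omega_3,\qquad\Omega+\Omega_1+\Omega_2+\Omega_3 .
$$

The function $|1-e^{ik}|^{2\alpha}$ is even and subadditive. Hence the square of any one of the four frequencies is at most the sum of the squares of the other three. All four are bounded and at least $\omega$, so $\Phi$ ranges over a compact set that does not contain zero.

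Choose a Schwartz function $h$ with $\int h(\tau)e^{i\tau\Phi}d\tau=1/(i\Phi)$ on this set, and define

$$
S(t,f)=\int h(\tau)\,U_{t+\tau}\mathcal P\big(U_{t+\tau}^{-1}f\big)\,d\tau .
$$

At fixed $f$ we have $\partial_tS=U\mathcal P(U^{-1}f)$. Along the solution, therefore,

$$
\frac{d}{dt}(f-S)=\tfrac{3i\gamma}{8}\,\Omega G+r, \tag{25}
$$

with $r=-i\Omega U(N(Q)+\gamma Q^3)-D_fS[\dot f]$.

We can now follow the solution to infinite time. Equations (18) and (8) at $t=1$, together with (b), give $|z_n|\lesssim(1+|n|)^{-1/2}\|\hat z\|_Y$ and $\|\hat u\|_Y\lesssim\|(1+|n|)u\|_2$. Thus, while $\|z\|_2$ is small, Eq. (4) is a locally Lipschitz differential equation for $\hat z$ in $Y$, with a nonlinearity of cubic order. The profile is continuous in $Y$, and it can be continued as long as its norm stays bounded. For $0\le t\le1$ we have $\|f(t)\|_Y\lesssim\varepsilon$ and $\|f(t)-f(0)\|_Y\lesssim\varepsilon^3$.

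Set $\delta=\eta/2$, and suppose that on an interval $[1,t_1]$

$$
\|f\|_\infty+t^{-\delta}\|f\|_Y\le K\varepsilon. \tag{26}
$$

For the moment, constants may also depend on $K$. Then $M\lesssim\varepsilon$ and $B\lesssim\varepsilon t^\delta$. By (18) and (b),

$$
\big|(U_{t+\tau}^{-1}f)_n\big|\lesssim\varepsilon(1+|\tau|)(t+|n|)^{-1/2},\qquad\|\dot f\|_2\lesssim\varepsilon^3/t .
$$

Apply (8) to each term of $S$ and $r$. Two factors absorb the weight $t+|n|$, and the remaining factor is estimated in $\ell^2$. The powers of $1+|\tau|$ are absorbed by $h$. This gives

$$
\|S\|_*\lesssim\varepsilon^3,\qquad\|r\|_*\lesssim\varepsilon^5/t. \tag{27}
$$

Integrating (25) with (21) and (27), we find $\|f(t)\|_Y\le\|f(1)\|_Y+O(\varepsilon^3t^\delta)$.

For the supremum norm, introduce the real phase $\Psi(k,t)=\sigma(k)\int_1^t|f(k,\tau)|^2d\tau/\tau$. The coefficient $\sigma$ is bounded, so (22), (25) and (27) imply

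$$
\Big\|\frac{d}{dt}\big[e^{-i\Psi}(f-S)\big]\Big\|_\infty\lesssim\varepsilon^3t^{-1-\delta}. \tag{28}
$$

Hence $|f(k,t)|=|f(k,0)|+O(\varepsilon^3)$. The left side of (26) is therefore at most $C_0\varepsilon+C_K\varepsilon^3$, with $C_0$ independent of $K$. Taking $K=2C_0$ and $\varepsilon_0$ small improves (26) strictly. By continuity, (26) holds for all $t\ge1$, and (18) proves part (i).

By (27) and (28), $e^{-i\Psi}f$ converges uniformly, with error $O(\varepsilon^3t^{-\delta})$. Call the limit $W_0$. Then $\Psi-\sigma|W_0|^2\ln t$ also converges uniformly, with error $O(\varepsilon^4t^{-\delta})$. Absorbing its limit into the phase of $W_0$ defines $W$, and

$$
f(k,t)=W(k)\,e^{i\sigma(k)|W(k)|^2\ln t}+O(\varepsilon^3t^{-\delta}). \tag{29}
$$

Both $f(0)$ and $\dot f=-i\Omega UN(Q)$ are continuous and periodic in $k$, so $W$ is too. Equation (5) and part (i) give $\|W\|_2^2=2H>0$. Finally, inserting (29) into (11) and using $V=\operatorname{Re}z+O(|z|^3)$ proves part (ii).

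*Mean square displacement.* We first observe that, for every $w\in L^1$,

$$
\int w(k)\,e^{-2it\Omega(k)}f(k,t)f(-k,t)\,dk\longrightarrow0. \tag{30}
$$

Since $f$ is uniformly bounded, it is enough to consider smooth $w$ supported away from $0$ and $\pi$. There we can use $\Omega$ as the integration variable. By (10) and (26), the amplitude has Hölder norm $O(t^\delta)$ with exponent $\kappa$. The integral is therefore $O(t^{\delta-\kappa})$, and $\delta<\kappa$.

For fixed real $\xi$, Parseval's identity, Eq. (10) and dominated convergence give

$$
\sum_ne^{i\xi n/t}|z_n|^2=\int\hat z(k-\xi/t)\,\overline{\hat z(k)}\,\frac{dk}{2\pi}\longrightarrow\int e^{i\xi\Omega'}|W|^2\frac{dk}{2\pi}.
$$

The same computation, combined with (30), shows that $\sum_ne^{i\xi n/t}z_n^2\to0$. Because $V_n^2=\frac12|z_n|^2+\frac12\operatorname{Re}z_n^2+O(|z_n|^4)$, the characteristic functions of $n/t$ converge to the stated limit. This proves part (iii).

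Let $\alpha>1/4$. Then $f(t)$ belongs to the periodic Sobolev space $H^1$, since $f(0)$ and $\dot f$ do. Integrating (25) with (23) and (27) gives $\|f'(t)\|_2\lesssim\varepsilon t^{1-\delta}$. The Fourier transform of $nz_n/t$ is therefore

$$
e^{-it\Omega}\left(\Omega'f+if'/t\right)=e^{-it\Omega}\,\Omega'f+o(1)\quad\text{in }L^2 .
$$

It follows that $t^{-2}\sum n^2|z_n|^2\to\|\Omega'W\|_2^2$. Equation (30) with $w=\Omega'^2$ gives $t^{-2}\sum n^2z_n^2\to0$. Moreover, $\|n(V-Q)\|_2\lesssim\varepsilon^3$ by part (i), and $\sum V_n^2\to\frac12\|W\|_2^2$. This proves (6).

Now let $\alpha\le1/4$. Duhamel's formula reads

$$
\hat Q(t)=\cos(t\Omega)\,\hat Q(0)+\frac{\sin(t\Omega)}{\Omega}\,\partial_t\hat Q(0)-\int_0^t\Omega\sin\big((t-\tau)\Omega\big)\,\widehat{N(Q)}(\tau)\,d\tau .
$$

The three transforms on the right are bounded in $H^1$, the last one by part (i). Consequently $\partial_k\hat Q$ equals $\Omega'(k)Z(k,t)$ plus an $L^2$ function. Here $Z$ is the derivative of the right side with respect to the explicit $\Omega$, and it is continuous in $k$.

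Near $k=0$ we have $\Omega'^2\asymp|k|^{4\alpha-2}$, which is not integrable. Since $|V_n|\asymp|Q_n|$, the MSD is infinite whenever $Z(0,t)\ne0$.

Equation (4) is an analytic differential equation in $\ell^2$. Hence $\sum_nN(Q_n(t))$ is real analytic in $t$, and so is $Z(0,t)$. At short times,

$$
Z(0,t)=-\omega t^2\sum_nV_n(0)+O(t^3).
$$

The zeros of $Z(0,t)$ are thus isolated when $\sum_nV_n(0)\ne0$. This completes the proof of the theorem. ∎

For the excitation used in Ref. [2], namely $V_n(0)=A\delta_{n0}$ and $\dot V_n(0)=0$, we have $|W|=|A|(1+O(A^2))$. For $1/4<\alpha<1/2$, Eq. (6) becomes

$$
\lim_{t\to\infty}\frac{\langle n^2\rangle}{t^2}=\big(1+O(A^2)\big)\,\frac1{2\pi}\int_0^{2\pi}\Omega'(k)^2\,dk .
$$

The linear coefficient found there therefore persists in the nonlinear lattice, up to a relative correction $O(A^2)$. The integral diverges for $\alpha\le1/4$, so the MSD law stated in Ref. [2] for all exponents must exclude that range, even when $\gamma=0$.

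Finally, part (i) cannot be extended to $1/2<\alpha\le1$. In that range (2) is positive near $k=0$ and negative at $k=\pi$. Thus $\Omega''$ has a zero $k_0\in(0,\pi)$, of some finite order $j\ge1$. Take a smooth $\hat z(0)$ supported near $k_0$ and nonzero there. By stationary phase [13], the linear solution has size $t^{-1/(j+2)}\gg t^{-1/2}$ at the site nearest to $t\Omega'(k_0)$. If (i) held, we could apply it to small multiples of $z(0)$ and $iz(0)$ and let the amplitude tend to zero at fixed $t$. This would bound the linear solution by $O(t^{-1/2})$, a contradiction.

*Conclusions.* We have obtained the long-time dynamics of all sufficiently small localized excitations of the fractional nonlinear electrical lattice with $0<\alpha<1/2$. No part of such an excitation remains trapped. The voltage decays as $t^{-1/2}$ and spreads ballistically, while the Kerr capacitors add a phase that grows as $\ln t$ with an explicit coefficient.

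Two exponents separate different regimes. Below $\alpha=1/2$, each velocity is carried by a single wavenumber and the band has no inflection point, which keeps the cubic term under control. At and below $\alpha=1/4$, the fast long waves make the MSD infinite, and transport has to be described by the limit distribution of $n/t$. Our argument does not cover large amplitudes or the endpoint $\alpha=1/2$, and it leaves open the nonlinear MSD for $\alpha>1/2$.
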